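\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\scal}{\operatorname{scal}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ent}{\operatorname{ent}}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{Blair's Conjecture under a Volume Growth Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Blair conjectured that a contact metric manifold of nonpositive sectional curvature is flat and three-dimensional. We prove this for complete metrics whose universal cover has polynomial volume growth, or more generally growth $e^{o(\sqrt r)}$, with no lower bound on the curvature. In dimension three it suffices that the volume entropy be less than a universal constant.
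\end{abstract}

\section{Introduction}

A \emph{contact metric manifold} $(M^{2n+1},\alpha,g)$ carries a contact form $\alpha$ and a Riemannian metric $g$ adapted to it as in Definition~\ref{def:contact}. Euclidean $\RR^3$ with $\alpha=\cos 2z\,dx+\sin 2z\,dy$ is an example. For $n\ge2$ there are no flat examples~\cite{Bla76}, and constant curvature forces the curvature to be $1$~\cite{Ols79}. Blair conjectured that the flat $3$-manifolds are the only examples with nonpositive sectional curvature; see~\cite{Bla10,Kro11}.

Rukimbira~\cite{Ruk98} observed that a theorem of Zeghib~\cite{Zeg95} rules out closed examples of strictly negative curvature. In dimension three, Etnyre, Komendarczyk and Massot~\cite{EKM12} showed that a closed nonpositively curved example is universally tight. Krouglov~\cite{Kro11} proved the conjecture for a class of contact structures on closed $3$-manifolds. He also constructed a local counterexample, so a global hypothesis is necessary.

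Here we study complete metrics, without any group action or lower curvature bound. Write $V(r)$ for the volume of the ball of radius $r$ about a fixed point of the universal cover.

\begin{theorem}\label{thm:main}
Let $(M^{2n+1},\alpha,g)$ be a complete contact metric manifold with $\sec(g)\le0$. If
$$
\liminf_{r\to\infty}\frac{\log V(r)}{\sqrt r}=0,
$$
then $n=1$ and $g$ is flat. In particular this holds if the universal cover has polynomial volume growth.
\end{theorem}

\begin{remark}
We do not prove the conjecture for all complete metrics. Our arguments leave open those whose growth is at least as fast as the bounds in Theorems~\ref{thm:three} and~\ref{thm:high} below.
\end{remark}

In dimension three the proof compares two estimates for the scalar curvature. The Gauss--Bonnet theorem on distance spheres says that volume growth requires curvature. A divergence identity for the contact structure says that the curvature is at most about half of what is required. The convexity of the distance function is used to obtain this margin. In higher dimensions the reason is different: an identity of Gray keeps the scalar curvature away from zero.

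Both arguments are quantitative, and Theorem~\ref{thm:main} follows from the next two statements. Set $\ent(g)=\liminf_{r\to\infty}r^{-1}\log V(r)$.

\begin{theorem}[Entropy Gap]\label{thm:three}
There is a universal constant $\eps_0>0$ such that every complete contact metric $3$-manifold with $\sec(g)\le0$ and $\ent(g)<\eps_0$ is flat.
\end{theorem}

\begin{theorem}\label{thm:high}
For each $n\ge2$ there are $c_n,r_n>0$ such that every complete contact metric manifold of dimension $2n+1$ with $\sec(g)\le0$ satisfies $V(r)\ge \exp(c_n\sqrt r)$ for $r\ge r_n$.
\end{theorem}

Section~\ref{s:riem} contains two Riemannian estimates relating curvature to volume growth. In Section~\ref{s:contact} we derive the curvature identities for contact metrics and treat $3$-manifolds of cubic growth. Theorem~\ref{thm:three} is proved in Section~\ref{s:three}, and Theorems~\ref{thm:high} and~\ref{thm:main} in Section~\ref{s:high}.

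\section{Convexity and volume growth}\label{s:riem}

In this section $M$ is a Hadamard manifold of dimension $d$, that is, complete and simply connected with $\sec\le0$. Fix $p\in M$ and let $r$ be the distance from $p$. Denote by $B_t$ and $S_t$ the ball and sphere of radius $t$ about $p$, with measures $V(t)$ and $A(t)$. Put $\nu=\nabla r$. The function $r$ is convex and is smooth away from $p$, so
\begin{equation}\label{eq:convex}
0\le\nabla^2r\le(\Delta r)\,g,\qquad |\nabla^2r|\le\Delta r .
\end{equation}
Let $\mathcal J(v,t)$ be the polar volume density along the geodesic with initial unit vector $v$ at $p$. The Riccati equation gives
\begin{equation}\label{eq:riccati}
\mathcal J''=\big((\Delta r)^2-|\nabla^2r|^2-\Ric(\nu,\nu)\big)\mathcal J .
\end{equation}

The following computation is standard; compare~\cite{Ses09}.

\begin{lemma}\label{lem:GB}
If $d=3$, then $A''(t)\le 8\pi+\int_{S_t}|\scal|$ for $t>0$.
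\end{lemma}

\begin{proof}
By the Gauss equation, $(\Delta r)^2-|\nabla^2r|^2=2K_{S_t}-2\sec(\nu^\perp)$. Also $\scal=2\sec(\nu^\perp)+2\Ric(\nu,\nu)$. Integrating \eqref{eq:riccati} and using Gauss--Bonnet, we get
$$
A''(t)=8\pi+\int_{S_t}\big(\Ric(\nu,\nu)-\scal\big),
$$
and $\Ric\le0$.
\end{proof}

In higher dimensions we replace Gauss--Bonnet by an average over the geodesic flow.

\begin{prop}[Growth Estimate]\label{prop:growth}
Suppose $d\ge2$ and $\scal\le-\sigma<0$ on $M$. There are $c,\ell_0>0$, depending only on $d$ and $\sigma$, such that $V(\ell)\ge\exp(c\sqrt\ell)$ for $\ell\ge\ell_0$.
\end{prop}

\begin{proof}
Let $\psi_t$ be the geodesic flow on the unit tangent bundle $UM$, and put $\rho(v)=-\Ric(v,v)\ge0$. We define $\mathcal J(v,t)$ for all $v\in UM$, using the foot point of $v$ as the centre.

\medskip
\noindent\textbf{Step 1}: Growth along one geodesic.

By \eqref{eq:convex} and \eqref{eq:riccati}, $\mathcal J$ is increasing in $t$ and $\mathcal J''\ge\rho(\psi_tv)\mathcal J$. Hence
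$$
\mathcal J(v,t+2)\ge \mathcal J(v,t+1)+\mathcal J'(v,t+1)\ge \mathcal J(v,t)\Big(1+\int_t^{t+1}\rho(\psi_sv)\,ds\Big).
$$
Also $\mathcal J(v,1)\ge1$. For $T=2j+1$ with $j\ge1$ an integer, iteration and Jensen's inequality give
\begin{equation}\label{eq:onegeo}
\log \mathcal J(v,T)\ge\sum_{i=1}^j\int_{2i-1}^{2i}\log\big(1+\rho(\psi_sv)\big)\,ds .
\end{equation}

\medskip
\noindent\textbf{Step 2}: Averaging.

At each point $\rho$ is a nonnegative quadratic form with trace at least $\sigma$. Thus $\rho(v)\ge(\sigma/d)\langle v,e\rangle^2$ for some unit vector $e$. The mean of $\log(1+\rho)$ over each unit sphere is therefore at least some $c_1=c_1(d,\sigma)>0$.

Let $\omega$ be the area of the unit $(d-1)$-sphere. Given $\ell$, put
$$
\Lambda=\max\{1,\log(V(\ell)/\omega)\},\qquad j=\lceil2\Lambda/c_1\rceil,\qquad T=2j+1 .
$$
Then $T\le c_2\Lambda$ with $c_2=c_2(d,\sigma)$. Suppose $t>0$ and $t+2T+1\le\ell$. For $x\in B_{t+T}$, monotonicity of $\mathcal J$ gives
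$$
\int_{U_xM}\mathcal J(v,T)\,dv\le\operatorname{vol}B(x,T+1)\le V(\ell).
$$
By Jensen's inequality, the mean of $\log \mathcal J(\cdot,T)$ over $U_xM$ is at most $\Lambda$.

Integrate \eqref{eq:onegeo} over $UB_{t+T}$ with respect to the Liouville measure, normalized so that the fibres have mass one. This measure is invariant, and $\psi_s(UB_{t+T})\supset UB_t$ for $0\le s\le T$. We obtain $\Lambda V(t+T)\ge jc_1V(t)$, hence
$$
V(t+T)\ge2V(t).
$$
Starting from $t=1$, we may apply this at least $\ell/T-3$ times. Since $V(1)\ge\omega/d$,
$$
\Lambda\ge\Big(\frac{\ell}{c_2\Lambda}-3\Big)\log2-\log d .
$$
So $\Lambda^2\ge c_3\ell$ with $c_3=c_3(d,\sigma)>0$, and the proposition follows.
\end{proof}

\section{Curvature of contact metrics}\label{s:contact}

We use the conventions $d\alpha(X,Y)=X\alpha(Y)-Y\alpha(X)-\alpha([X,Y])$ and $\Rm(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$.

\begin{definition}\label{def:contact}
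Let $\alpha$ be a contact form with Reeb field $R$. The triple $(M,\alpha,g)$ is a \emph{contact metric manifold} if $\alpha=g(R,\cdot)$ and there is an endomorphism $\phi$ of $TM$ with
$$
\phi^2=-\mathrm{id}+\alpha\otimes R,\qquad d\alpha(X,Y)=2g(X,\phi Y).
$$
\end{definition}

\begin{remark}
Some authors allow any positive constant in place of $2$. Rescaling $\alpha$ and $g$ reduces this to our normalization, and does not affect Theorem~\ref{thm:main}.
\end{remark}

We recall from \cite[Chapters 6 and 7]{Bla10} that $h=\frac12\mathcal L_R\phi$ is symmetric, anticommutes with $\phi$ and annihilates $R$, and that
\begin{equation}\label{eq:basic}
\nabla R=-\phi-\phi h,\qquad \Ric(R,R)=2n-\tr h^2 .
\end{equation}

For the rest of this section let $n=1$ and $\sec(g)\le0$. By \eqref{eq:basic} the eigenvalues of $h$ on $\ker\alpha$ are $\pm\lambda$, where $\lambda\ge1$ is smooth. Choose locally a unit field $e_1$ with $he_1=\lambda e_1$, and let $e_2=\phi e_1$. The pair $(e_1,e_2)$ is unique up to a common sign. This frame is classical; see for example~\cite{CPV99}. By \eqref{eq:basic} there are functions $a,b,c$ such that
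\begin{equation}\label{eq:frame}
\begin{aligned}
\nabla_RR&=0,&\nabla_Re_1&=ae_2,&\nabla_Re_2&=-ae_1,\\
\nabla_{e_1}R&=-(1+\lambda)e_2,&\nabla_{e_1}e_1&=be_2,&\nabla_{e_1}e_2&=-be_1+(1+\lambda)R,\\
\nabla_{e_2}R&=(1-\lambda)e_1,&\nabla_{e_2}e_1&=-ce_2+(\lambda-1)R,&\nabla_{e_2}e_2&=ce_1 .
\end{aligned}
\end{equation}
The vector field
$$
Y=ce_1+be_2
$$
does not depend on the sign, so it is globally defined. We introduce the nonnegative functions
$$
\mu=\lambda-1,\qquad \eps=\lambda^2-1,\qquad N=-\sec(e_1,e_2),\qquad K_i=-\sec(R,e_i).
$$
Then $K_1+K_2=2\eps$ and $|\scal|=2N+4\eps$.

\begin{lemma}\label{lem:div}
We have
\begin{equation}\label{eq:div}
-\Div Y=P,\qquad\text{where}\quad P=N+\frac{K_1+\mu\eps}{\lambda}\ \ge\ \mu^2 .
\end{equation}
Moreover $Z_1=2\lambda c-e_1(\lambda)$ and $Z_2=2\lambda b-e_2(\lambda)$ satisfy $Z_i^2\le NK_i$.
\end{lemma}

\begin{proof}
From \eqref{eq:frame} we get $[e_1,e_2]=-be_1+ce_2+2R$ and $[R,e_1]=(a+1+\lambda)e_2$. Also $\Div e_1=-c$ and $\Div e_2=-b$. Substitution in the definition of curvature gives
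\begin{align*}
\Rm(e_1,R)R&=-(\eps+2a\lambda)e_1+R(\lambda)e_2,\\
\Rm(e_1,e_2)R&=Z_1e_1-Z_2e_2,\\
\sec(e_1,e_2)&=e_1(c)+e_2(b)-b^2-c^2+\eps+2a=\Div Y+\eps+2a .
\end{align*}
The first line gives $2a=(K_1-\eps)/\lambda$. The third then gives \eqref{eq:div}; note that $\mu\eps/\lambda\ge\mu^2$. By the second line,
$$
Z_1=\langle\Rm(e_2,e_1)e_1,R\rangle,\qquad Z_2=\langle\Rm(e_1,e_2)e_2,R\rangle .
$$
The symmetric forms $\langle\Rm(\cdot,e_i)e_i,\cdot\rangle$ are negative semidefinite, so the Cauchy--Schwarz inequality gives $Z_i^2\le NK_i$.
\end{proof}

Dividing $Y$ by a power of $\mu$ produces a useful quadratic term. We regularize because $\mu$ may vanish.

\begin{prop}[Divergence Inequality]\label{prop:ineq}
Let $0<\gamma\le1$, $\delta>0$ and $m=\mu+\delta$. Put $w=\sqrt{K_1}\,|c|+\sqrt{K_2}\,|b|$. Then
\begin{align}
-\Div(m^{-\gamma}Y)&\ge m^{-\gamma}\,\frac{K_1+\mu\eps}{\lambda}+m^{-\gamma-1}\Big(2\gamma\lambda|Y|^2-\frac{\gamma^2w^2}{4m}\Big)\label{eq:fine}\\
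&\ge m^{-\gamma}\mu^2+\gamma\lambda\, m^{-\gamma-1}|Y|^2 .\label{eq:crude}
\end{align}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:div},
$$
Y(\lambda)=2\lambda|Y|^2-cZ_1-bZ_2\ge2\lambda|Y|^2-\sqrt N\,w .
$$
We have $-\Div(m^{-\gamma}Y)=m^{-\gamma}P+\gamma m^{-\gamma-1}Y(\lambda)$. Now \eqref{eq:fine} follows from $\gamma\sqrt N\,w/m\le N+\gamma^2w^2/(4m^2)$. For \eqref{eq:crude}, use $w^2\le2\eps|Y|^2\le4\lambda m|Y|^2$.
\end{proof}

Thus $\mu$ behaves like a nonnegative solution of $\Delta u+u^2\le0$. The usual test function argument for such inequalities~\cite{MP01} gives the following.

\begin{cor}\label{cor:cubic}
If $M$ is complete and simply connected and $V(r)=O(r^3)$, then $g$ is flat.
\end{cor}

\begin{proof}
Take $\gamma=1/4$ in \eqref{eq:crude}, multiply by $\chi^2$ with $\chi$ Lipschitz and compactly supported, and integrate. We have
$$
2\chi m^{-\gamma}\langle Y,\nabla\chi\rangle\le\gamma m^{-\gamma-1}|Y|^2\chi^2+\gamma^{-1}m^{1-\gamma}|\nabla\chi|^2 .
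$$
Letting $\delta\to0$ gives
$$
\int\mu^{7/4}\chi^2\le4\int\mu^{3/4}|\nabla\chi|^2 .
$$
Let $\chi=f^3$, where $0\le f\le1$, $f=1$ on $B_L$, $f=0$ outside $B_{2L}$, and $|\nabla f|\le1/L$. By H\"older's inequality,
$$
\int\mu^{7/4}f^6\le\frac{36}{L^2}\Big(\int\mu^{7/4}f^6\Big)^{3/7}V(2L)^{4/7}.
$$
Hence $\int_{B_L}\mu^{7/4}\le(36/L^2)^{7/4}V(2L)$, which tends to $0$ as $L\to\infty$. So $\lambda\equiv1$ and $K_1=K_2=0$. Lemma~\ref{lem:div} gives $Z_1=Z_2=0$, hence $Y=0$, and then $N=0$. Thus $\scal=0$, and $g$ is flat because $\sec(g)\le0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:three}}\label{s:three}

We lift the structure to the universal cover and keep the notation of the previous two sections. Write $\nu=\nu_0R+\nu_1e_1+\nu_2e_2$. For $L>0$ and a real number $q\ge10$, define on $B_L$
$$
\eta=\Big(1-\frac rL\Big)^q,\qquad\kappa=\frac q{L-r},\qquad I(f)=\int_{B_L}f\,\eta .
$$
Weights of this kind are used for stability inequalities on surfaces; see~\cite{Pog81,Cas06}. Since $\nabla\eta=-\kappa\eta\,\nu$, every smooth vector field $W$ satisfies
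\begin{equation}\label{eq:parts}
I(-\Div W)=-I(\kappa\langle W,\nu\rangle).
\end{equation}

We call a quantity \emph{negligible} if, for every $\vartheta>0$, it is bounded above by
$$
\vartheta I(\kappa^2)+C_\vartheta I(\kappa^8),
$$
where $C_\vartheta$ does not depend on $M$, $p$, $L$ or $q$. By Young's inequality, $I(\kappa^j)$ is negligible for each fixed $j$ with $2<j\le8$.

\begin{prop}[Curvature Estimate]\label{prop:key}
The quantity $I(|\scal|)-\frac12I(\kappa^2)$ is negligible.
\end{prop}

\begin{proof}
We use Proposition~\ref{prop:ineq} with $\gamma=1$, and put $X=Y/m=X_1e_1+X_2e_2$.

\medskip
\noindent\textbf{Step 1}: The quantities $I(P)$ and $I(\kappa^2|Y|)$ are negligible.

By \eqref{eq:crude} and \eqref{eq:parts}, $I(\lambda|X|^2)\le I(\kappa|X|)$. Since $\lambda\ge1$, Cauchy--Schwarz gives $I(\lambda|X|^2)\le I(\kappa^2)$. Let $\tau=\kappa+\kappa^2$. Then
$$
\tau|Y|=\tau m|X|\le\vartheta\lambda|X|^2+\frac{\tau^2m^2}{4\vartheta\lambda}.
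$$
Integrate, let $\delta\to0$, and use $\mu^2/\lambda\le\mu\le\sqrt P$. This gives
$$
I(\tau|Y|)\le\vartheta I(\kappa^2)+\frac12I(P)+\frac{I(\tau^4)}{32\vartheta^2}.
$$
On the other hand, $I(P)\le I(\kappa|Y|)$ by \eqref{eq:div} and \eqref{eq:parts}. Therefore
$$
I(P)\le I(\tau|Y|)\le2\vartheta I(\kappa^2)+\frac{I(\tau^4)}{16\vartheta^2}.
$$
As $I(\tau^4)$ is negligible, the claim follows.

\medskip
\noindent\textbf{Step 2}: An anisotropic bound for $I(\eps/\lambda)$.

Put $t=K_1/(m\lambda)$. Since $K_1+K_2=2\eps\le4m\lambda$, we have $0\le t\le4$ and $K_2/(m\lambda)\le4-t$. Consider the following vectors in $\RR^2$:
$$
x=(|X_1|,|X_2|),\qquad y=(|\nu_1|,|\nu_2|),\qquad\zeta=\tfrac12\big(\sqrt{4-t},-\sqrt t\,\big).
$$
The vectors $\zeta$ and $\frac12(\sqrt t,\sqrt{4-t})$ form an orthonormal basis, so
$$
\frac{w^2}{4m^3}\le\frac\lambda4\big(\sqrt t\,|X_1|+\sqrt{4-t}\,|X_2|\big)^2=\lambda\big(|x|^2-\langle x,\zeta\rangle^2\big).
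$$
Hence \eqref{eq:fine} and $\lambda\ge1$ imply
\begin{equation}\label{eq:s2a}
-\Div X\ge t+\frac{\mu\eps}{m\lambda}+|x|^2+\langle x,\zeta\rangle^2 .
\end{equation}
Completing the square in each direction of this basis gives
$$
-\kappa\langle X,\nu\rangle\le\kappa\langle x,y\rangle\le|x|^2+\langle x,\zeta\rangle^2+\frac{\kappa^2}4\Big(|y|^2-\frac12\langle y,\zeta\rangle^2\Big).
$$
Since $|\nu_1\nu_2|\le1/2$ and $t\le4$, we have
$$
\langle y,\zeta\rangle^2\ge\nu_1^2-\frac t4-\frac{\sqrt t}2\ge\nu_1^2-\sqrt t .
$$
Also $\kappa^2\sqrt t/8\le t+\kappa^4/256$ and $\nu_1^2+2\nu_2^2=1+\nu_2^2-\nu_0^2$. Therefore
\begin{equation}\label{eq:s2b}
-\kappa\langle X,\nu\rangle\le t+|x|^2+\langle x,\zeta\rangle^2+\frac{\kappa^2}8(1+\nu_2^2-\nu_0^2)+\frac{\kappa^4}{256}.
\end{equation}
Insert \eqref{eq:s2a} and \eqref{eq:s2b} in \eqref{eq:parts} and let $\delta\to0$. We obtain
\begin{equation}\label{eq:s2}
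I(\eps/\lambda)\le\frac18I(\kappa^2)+\frac18I\big(\kappa^2(\nu_2^2-\nu_0^2)\big)+\frac1{256}I(\kappa^4).
\end{equation}

\medskip
\noindent\textbf{Step 3}: The quantity $I\big(\kappa^2(\nu_2^2-\nu_0^2)\big)$ is negligible.

The point is that $R$ and $e_2$ rotate into each other along $e_1$, while convexity makes $\nu$ vary slowly on average. The vector field $\Psi=\nu_0\nu_2\,e_1$ is well defined away from $p$, and $|\Psi|\le1$. By \eqref{eq:frame},
\begin{align*}
e_1(\nu_0)&=\nabla^2r(e_1,R)-(1+\lambda)\nu_2,\\
e_1(\nu_2)&=\nabla^2r(e_1,e_2)-b\nu_1+(1+\lambda)\nu_0 .
\end{align*}
Consequently
$$
\Div\Psi=(2+\mu)(\nu_0^2-\nu_2^2)+\nabla^2r(e_1,\nu_2R+\nu_0e_2)-\nu_0(b\nu_1+c\nu_2).
$$
By \eqref{eq:convex} the Hessian term is at most $\Delta r=\Div\nu$, so
$$
2(\nu_2^2-\nu_0^2)\le\Div(\nu-\Psi)+\mu+|Y| .
$$
Multiply by $\kappa^2\eta$ and integrate. We have $|\nabla(\kappa^2\eta)|\le\kappa^3\eta$. The point $p$ contributes no boundary term, because $\nu-\Psi$ is bounded. Using $\kappa^2\mu\le P+\kappa^4$, we get
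$$
2I\big(\kappa^2(\nu_2^2-\nu_0^2)\big)\le2I(\kappa^3)+I(P)+I(\kappa^4)+I(\kappa^2|Y|).
$$
The right side is negligible by Step 1.

\medskip
Finally, $\eps=\eps/\lambda+\mu\eps/\lambda$, so
$$
|\scal|=2N+4\eps\le\frac{4\eps}\lambda+4P .
$$
The proposition follows from \eqref{eq:s2} and Steps 1 and 3.
\end{proof}

We can now compare this estimate with Gauss--Bonnet.

\begin{proof}[Proof of Theorem~\ref{thm:three}]
By Proposition~\ref{prop:key} there is a universal $C_1>0$ with
$$
I(|\scal|)\le\tfrac35I(\kappa^2)+C_1I(\kappa^8).
$$
As a function of $r$, the weight satisfies $\eta''=(1-1/q)\kappa^2\eta$ and $\eta(L)=\eta'(L)=0$. Also $A(0)=A'(0)=0$. Lemma~\ref{lem:GB} therefore gives
$$
\tfrac9{10}I(\kappa^2)\le\int_0^L\eta''A\,dr=\int_0^L\eta A''\,dr\le\frac{8\pi L}q+I(|\scal|).
$$
Writing $\beta=q/L$, we obtain
\begin{equation}\label{eq:compare}
\tfrac3{10}I(\kappa^2)\le\frac{8\pi}\beta+C_1I(\kappa^8).
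\end{equation}

Define $\kappa_0>0$ by $C_1\kappa_0^6=1/10$, and set $\eps_0=2e^{-2}\kappa_0$. Assume $\ent(g)<\eps_0$, and fix $\beta$ with
$$
\ent(g)<2\beta\le\eps_0 .
$$
Take $L$ large and $q=\beta L$. Then $\kappa\ge\beta$ and $\eta=(\beta/\kappa)^q$. Where $\kappa\le\kappa_0$, we have $C_1\kappa^8\le\kappa^2/10$. Where $\kappa>\kappa_0$, we have
$$
\kappa^8\eta\le\kappa_0^8(\beta/\kappa_0)^q\le\kappa_0^8e^{-2\beta L}.
$$
So \eqref{eq:compare} implies
$$
\frac{\beta^2}5\int_{B_L}\Big(1-\frac rL\Big)^{\beta L}\le\frac{8\pi}\beta+C_1\kappa_0^8\,e^{-2\beta L}V(L).
$$
By the choice of $\beta$, the last term tends to zero along a sequence $L\to\infty$. Fatou's lemma gives
\begin{equation}\label{eq:laplace}
\int_Me^{-\beta r}\le\frac{40\pi}{\beta^3}.
\end{equation}

In particular $\ent(g)\le\beta$. Letting $\beta$ decrease to $\ent(g)/2$ shows that $\ent(g)=0$. Hence \eqref{eq:laplace} holds for every $\beta\in(0,\eps_0/2]$, and $V(1/\beta)\le40\pi e\,\beta^{-3}$ for these $\beta$. The volume growth is at most cubic, so $g$ is flat by Corollary~\ref{cor:cubic}.
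\end{proof}

\section{Proof of Theorem~\ref{thm:high} and Theorem~\ref{thm:main}}\label{s:high}

Let $\mathcal R$ be the curvature operator of $g$, viewed as the bilinear form
$$
\mathcal R(X\wedge Y,U\wedge W)=\langle\Rm(X,Y)W,U\rangle .
$$
All tensors are extended complex multilinearly. The next lemma is local and assumes nothing about the sign of the curvature. It rests on Gray's identity for almost K\"ahler manifolds~\cite{Gra76}, whose short proof we include.

\begin{lemma}\label{lem:gray}
At every point of a contact metric manifold of dimension $2n+1\ge5$, the curvature operator has an eigenvalue greater than or equal to $1$.
\end{lemma}

\begin{proof}
Give the symplectization $\RR_+\times M$ the cone metric $\widehat g=dt^2+t^2g$. Define $J$ by $J=\phi$ on $\ker\alpha$, $JR=t\partial_t$ and $J(t\partial_t)=-R$. Then $\widehat g(\cdot,J\cdot)=\frac12d(t^2\alpha)$ is closed. Moreover $\widehat\nabla_{\partial_t}J=0$, since $\partial_t$ and the fields $X/t$, for $X$ tangent to $M$, are parallel along radial lines.

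Write $\widehat\nabla=D+\mathcal A$ with $\mathcal A=\frac12J\widehat\nabla J$. Then $DJ=0$, and each $\mathcal A_X$ is skew and anticommutes with $J$. For $U,Z,W$ of type $(1,0)$, closedness of the fundamental form says
\begin{equation}\label{eq:closed}
\mathcal A_Z\overline W=0,\qquad
\langle\mathcal A_UZ,W\rangle+\langle\mathcal A_ZW,U\rangle+\langle\mathcal A_WU,Z\rangle=0 .
\end{equation}

Fix a point with $t=1$. Let $f_0,\dots,f_n$ be a unitary basis of $T^{1,0}$ with $f_0+\overline{f_0}=\sqrt2\,\partial_t$. Define linear forms $a_i$ on $\Lambda^2T^{1,0}$ by
$$
a_i(Z\wedge W)=\langle\mathcal A_{f_i}Z,W\rangle .
$$
Since $\mathcal A_{\partial_t}=0$ and $\mathcal A_{\overline{f_0}}$ annihilates $T^{1,0}$, we have $a_0=0$. By \eqref{eq:closed}, the torsion of $D$ satisfies
$$
T(Z,W)=\mathcal A_WZ-\mathcal A_ZW=\sum_{i=1}^na_i(Z\wedge W)\,\overline{f_i}.
$$
The two curvature tensors are related by
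$$
\widehat{\Rm}(Z,W)=\Rm^D(Z,W)+(D_Z\mathcal A)_W-(D_W\mathcal A)_Z+[\mathcal A_Z,\mathcal A_W]+\mathcal A_{T(Z,W)}.
$$
Apply this to a $(0,1)$-vector and pair with another one. The first term on the right contributes nothing, as it preserves the isotropic space $T^{0,1}$. The next three annihilate $T^{0,1}$ by \eqref{eq:closed}. The last term gives Gray's identity
$$
\widehat{\mathcal R}(\theta,\overline\theta)=-\sum_{i=1}^n|a_i(\theta)|^2\qquad\text{for }\theta\in\Lambda^2T^{1,0}.
$$

For $n\ge2$ we have $\dim\Lambda^2T^{1,0}=n(n+1)/2>n$. Hence some $\theta\ne0$ is annihilated by all the $a_i$. Let $\theta'$ be its projection to $\Lambda^2TM\otimes\mathbb C$. Then $\theta'\ne0$, since a nonzero bivector of type $(2,0)$ is not divisible by the real vector $\partial_t$. The curvature formula for a cone gives
$$
0=\widehat{\mathcal R}(\theta,\overline\theta)=\mathcal R(\theta',\overline{\theta'})-|\theta'|^2,
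$$
which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
A curvature tensor is determined linearly by its sectional curvatures. Hence its operator norm is at most $C_n\max|\sec|$, with $C_n$ depending only on $n$. When $\sec(g)\le0$, we also have $\max|\sec|\le|\scal|/2$ at each point. Lemma~\ref{lem:gray} now gives $\scal\le-2/C_n$ everywhere. Apply Proposition~\ref{prop:growth} to the universal cover.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:high} excludes $n\ge2$. If $n=1$, the growth hypothesis implies $\ent(g)=0$, so $g$ is flat by Theorem~\ref{thm:three}.
\end{proof}

\end{document}
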